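\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\def\p{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\ee{\mathrm{e}}
\def\dd{\,\mathrm{d}}
\def\w{\omega}
\def\eps{\varepsilon}
\def\F{\overline F}
\def\K{\mathcal K}
\def\N{\mathcal N}
\def\Asl{\mathrm{Asl}}
\def\1{\mathbf 1}

\title[A criterion for aging of RWRE]{A necessary and sufficient condition for aging of sub-ballistic one-dimensional random walks in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent{\slshape\bfseries Abstract.}
We consider a transient random walk in an i.i.d.\ environment on $\Z$ with exponent $0<\kappa<1$, and make no other assumption. We prove that its two-time correlation function converges if and only if Kesten's series has a regularly varying tail. The limit is then the generalized Arcsine law, in an optimal range of windows. In the non-lattice Cram\'er case without any moment condition, aging may fail, but it holds along a set of times of logarithmic density one. We also obtain the limit of the displacement on the scale of single sites, and the limit law of the environment seen from the particle.\par}

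\section{Introduction}

A nearest-neighbour random walk in an i.i.d.\ environment on $\Z$ can escape to infinity with zero speed. Solomon \cite{So} discovered this regime. Kesten, Kozlov and Spitzer \cite{KKS} showed that the position at time $t$ is then typically of order $t^\kappa$, for an exponent $\kappa$ computed from the law of the environment. The slowdown is caused by the valleys of the potential that Sinai \cite{Si} introduced for the recurrent case.

Enriquez, Sabot and Zindy \cite{ESZ} proved that for $0<\kappa<1$ the walk ages: the probability that it moves by at most $\eta\log t$ between times $t$ and $th$ converges to a generalized Arcsine distribution function. They use the three hypotheses of Kesten's renewal theorem \cite{K73}, namely a Cram\'er root, a logarithmic moment and a non-lattice condition. They also remark, without proof, that $\eta\log t$ may be replaced by any window $a(t)\to\infty$ with $a(t)=o(t^\kappa)$.

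Under the same hypotheses, the hitting times were later described by a Poisson process of traps with exponential holding times \cite{DG,ESTZ,PS}. Andreoletti and Devulder \cite{AD} proved aging for the diffusion in a drifted Brownian potential, in windows much larger than $\log\log t$. Croydon, Kious and Scali \cite{CKS} treated one-dimensional random conductances. To our knowledge, it was not known which environments produce aging.

Our first result answers this question for all i.i.d.\ environments with $0<\kappa<1$. The correlation function has a limit exactly when the series $1+\rho_1+\rho_1\rho_2+\cdots$ has a regularly varying tail, and no limit other than the Arcsine law can occur. We then examine the hypotheses of \cite{ESZ}. The logarithmic moment cannot be replaced by all its powers smaller than one, yet it can be dropped if one discards a set of times of logarithmic density zero. In the lattice case the correlation function is asymptotically log-periodic, and it does not converge for the classical environment $\w_0\in\{\beta,1-\beta\}$.

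The second part of our work concerns bounded windows. We find the limit of $\p(X_{th}-X_t=z)$ for each integer $z$, and show that the environment seen from the particle converges to an explicit law. For the latter question, the ballistic case goes back to Kesten \cite{K77}, and the recurrent case is studied in \cite{Go,GPS,CLL}.

Several of our tools come from earlier work. The valleys and the reversibility bound used for localization are close to those of \cite{ESZ}. We obtain exponential holding times from correlations of occupation times, as in \cite{DG}. The first identity of Section \ref{s:lap} is a form of Goldie's implicit renewal equation \cite{Gol}, and the telescoping argument there is familiar for heavy-tailed stationary sequences \cite{BJMW}. The measure $Q$ below corresponds to the tail process of \cite{BS}. There are two main new points. The trap estimates use only the supermultiplicativity of the tail of the excursion height, so no tail asymptotics are needed. Moreover, the intensity of traps is obtained by applying the \emph{same} convolution operator twice to the renewal measure of the potential, which is what allows us to prove necessity.

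\section{Notation and main results}

Let $\w=(\w_i,\,i\in\Z)$ be i.i.d.\ with values in $(0,1)$ and law $P$. Under $P_\w^x$, the Markov chain $X$ starts at $x$ and jumps from $i$ to $i+1$ with probability $\w_i$, and to $i-1$ otherwise. We write $P_\w=P_\w^0$, $\p$ for the annealed law, $X_t=X_{\lfloor t\rfloor}$, and $\theta$ for the shift of the environment. Let $\rho_i=(1-\w_i)/\w_i$, $\rho=\rho_0$, and
$$\kappa:=\sup\{s\ge0:\ E[\rho^s]\le1\}.$$
\emph{Our only standing assumption is $0<\kappa<1$.} The walk is then transient to the right with zero speed \cite{So}, and $E[\rho^\kappa]\le 1$, possibly with strict inequality. The potential is defined by $V(0)=0$ and $V(x)-V(x-1)=\log\rho_x$. Kesten's series and its tail are
$$R:=\sum_{x\ge0}\ee^{V(x)},\qquad \F(t):=P(R>t).$$
We shall see that $\F(t)=t^{-\kappa+o(1)}$. An unbounded set $\mathcal T$ of times is called \emph{regular} if $\F(\lambda t)/\F(t)\to\lambda^{-\kappa}$ for every $\lambda>0$, as $t\to\infty$ in $\mathcal T$. A \emph{window} is a function $a$ such that
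$$a(t)\to\infty\qquad\text{and}\qquad a(t)\F(t)\to0 .$$
For $h>1$ we set
$$\mathcal C(t,h):=\p(|X_{th}-X_t|\le a(t)),\qquad
\Asl(h):=\frac{\sin(\kappa\pi)}{\pi}\int_0^{1/h}y^{\kappa-1}(1-y)^{-\kappa}\dd y .$$

\begin{theorem}\label{t:1}
For any window $a$, the following are equivalent:
\begin{itemize}
\item[(i)] for every $h>1$, $\mathcal C(t,h)$ has a limit as $t\to\infty$;
\item[(ii)] for every $h>1$, $\mathcal C(t,h)\to\Asl(h)$;
\item[(iii)] $\F$ is regularly varying at infinity (necessarily with index $-\kappa$).
\end{itemize}
Moreover, $\mathcal C(t,h)\to\Asl(h)$ along every regular set. If instead $a$ satisfies $\liminf a(t)\F(t)>0$, then $\liminf \mathcal C(t,h)>\Asl(h)$ along every regular set.
\end{theorem}

\begin{remark}
We call $\log\rho$ lattice if it is supported on $d\Z$ for some $d>0$; the largest such $d$ is its span. If $E[\rho^\kappa]=1$, $E[\rho^\kappa\log^+\rho]<\infty$ and $\log\rho$ is non-lattice, then $\F(t)\sim Ct^{-\kappa}$ by \cite{K73,Gol}. So Theorem \ref{t:1} contains Theorem 1 of \cite{ESZ} and the extension announced in their Remark 1. Kevei \cite{Ke1} gives classes of laws satisfying (iii) for which $E[\rho^\kappa\log^+\rho]=\infty$, and others for which $E[\rho^\kappa]<1$.
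\end{remark}

\begin{theorem}\label{t:2}
Let $a$ be a window.
\begin{itemize}
\item[(i)] If $E[\rho^\kappa]=1$ and $\log\rho$ is non-lattice, there is a regular set $\mathcal T$ with $\int_1^T\1_{\mathcal T}(t)\,t^{-1}\dd t\sim\log T$. Hence $\mathcal C(t,h)\to\Asl(h)$ along a set of logarithmic density one.
\item[(ii)] For every $\kappa\in(0,1)$ there is a non-lattice law with $E[\rho^\kappa]=1$ and $E[\rho^\kappa(\log^+\rho)^\beta]<\infty$ for all $0<\beta<1$, such that $\limsup_{t\to\infty}\mathcal C(t,h)=1$ for all $h>1$.
\item[(iii)] If $E[\rho^\kappa]=1$, $E[\rho^\kappa\log^+\rho]<\infty$ and $\log\rho$ has span $d$, then $\mathcal C(t,h)-\Phi(t,h)\to0$, where $\Phi(\cdot,h)$ is continuous and $\Phi(\ee^dt,h)=\Phi(t,h)$. If moreover $\rho\le\ee^d$ a.s., then $\Phi(\cdot,h)$ is non-constant for some $h$.
\end{itemize}
\end{theorem}

To state the last result, suppose that $E[\rho^\kappa]=1$. Let $\tilde P$ be the product law whose marginal has density $\rho^\kappa$ with respect to that of $P$. Under $Q$, the $\w_i$ are independent, distributed as under $P$ for $i\le0$ and as under $\tilde P$ for $i\ge1$. Since $\tilde E[\rho^{-\kappa/2}]<1$, the sum $S:=\sum_{x\in\Z}\ee^{-V(x)}$ is $Q$-a.s.\ finite. The walk is then positive recurrent, with invariant probability
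$$\pi_\w(x):=\frac{\ee^{-V(x)}+\ee^{-V(x-1)}}{2S}.$$
As $S\ge1+\rho_0$, we may define the probability measure
$$\Q(\mathrm d\w):=\frac{(1+\rho_0)\,S^{\kappa-1}}{E_Q[(1+\rho_0)\,S^{\kappa-1}]}\;Q(\mathrm d\w).$$

\begin{theorem}\label{t:3}
Assume $E[\rho^\kappa]=1$, and let $t\to\infty$ along a regular set. Then $\theta^{X_t}\w$ converges in law to $\Q$ under $\p$. For all $h>1$ and $z\in\Z$,
$$\p(X_{th}-X_t=z)-2\,\Asl(h)\,E_\Q[\pi_\w(z)]\,\1_{\{z\equiv\lfloor th\rfloor-\lfloor t\rfloor \bmod 2\}}\longrightarrow0 .$$
\end{theorem}

Under the hypotheses of \cite{ESZ}, this holds as $t\to\infty$ without restriction. Since $2\pi_\w$ is positive and has mass one on each parity class, a bounded $a$ gives $\limsup\mathcal C(t,h)<\Asl(h)$. Thus neither condition in the definition of a window can be relaxed.

\begin{remark}
We do not treat the endpoints $\kappa=0$ and $\kappa=1$, where the Arcsine law degenerates. Log-periodic tails in the lattice case are classical \cite{Gr,Ke2}, but for general perpetuities the periodic factor may be constant. We do not know whether the condition $\rho\le\ee^d$ in Theorem \ref{t:2}(iii) can be removed.
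\end{remark}

\section{The deep valleys}

Fix $\gamma\in(\kappa,1)$. Constants $c,C>0$ may change from line to line, and never depend on $t$ or on the parameters $A,\eps$ introduced below. Since $E[\rho^s]<1$ for $0<s<\kappa$, we have $E[R^s]<\infty$ for such $s$, and there is $c_0>0$ with
\begin{equation}\label{e:ld}
P(V(k)>-c_0k)\le \ee^{-c_0k},\qquad k\ge1 .
\end{equation}
In particular, the expected number of visits of $(V(k))_{k\ge0}$ to an interval of length one is at most $C$. Let
$$\Sigma_x:=\sum_{y\ge x}\ee^{V(y)},\qquad R_x:=\ee^{-V(x)}\Sigma_x,\qquad M_x:=\max_{y\ge x}V(y)-V(x).$$
We write $M=M_0$ and $p:=P(M=0)>0$. The classical formula for exit probabilities (see \cite{Z}) gives
\begin{equation}\label{e:hit}
P_\w^y(X\text{ visits }x)=\Sigma_y/\Sigma_x,\qquad x\le y .
\end{equation}
For $x\le y$ we put $\delta(x,y)=\delta(y,x):=1-\Sigma_{y+1}/\Sigma_x$.

Let $0=e_0<e_1<\cdots$ be the weak descending ladder epochs of $V$. The excursion heights $H_i:=\max_{e_i\le x<e_{i+1}}V(x)-V(e_i)$ are i.i.d., and we write $H=H_0$. For $t\ge1$, let $T(t):=\inf\{x\ge0:\ee^{V(x)}>t\}$ and
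$$q(t):=P(\ee^H>t)=P(T(t)<e_1),\qquad n_t:=1/q(t),\qquad r:=\lceil(\log t)^2\rceil .$$
The parameter $\eps$ always belongs to $\{2^k:k\in\Z\}$, and $t$ is large.

\begin{definition}
A site $b$ is an \emph{$\eps$-bottom} if
\begin{itemize}
\item[(B1)] $V(x)\ge V(b)$ for $b-r\le x\le b$;
\item[(B2)] for some $y\in(b,b+r]$, we have $V>V(b)$ on $(b,y]$ and $V(y)-V(b)>\log(\eps t)$.
\end{itemize}
Its \emph{valley} is $[b-r,b+r]$, its \emph{weight} is $Z_b:=2\sum_{|x-b|\le r}R_x$, and its \emph{mark} is $(\theta^b\w,R_b/t,Z_b/t)$, a point $(\w,y,z)$ of the compact space $[0,1]^\Z\times[0,\infty]^2$.
\end{definition}

Note that $Z_b\ge 2R_b>2\eps t$, and that an $\eps$-bottom is an $\eps'$-bottom for $\eps'<\eps$.

\section{Preliminary estimates}

\subsection{The height of an excursion}

\begin{lemma}\label{l:q}
Let $s,t\ge1$.
\begin{itemize}
\item[(a)] Both $q(t)$ and $\F(t)$ are $t^{-\kappa+o(1)}$, and $q(t)\le Cs^\gamma q(st)$.
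\item[(b)] $E[R;\,\ee^M\le t]\le Ct\,q(t)$.
\item[(c)] If $x\ge0$ and the event $B$ depends only on $V(0),\dots,V(x)$, then
$$E[\ee^{-V(x)};\,B,\ x<T(t)<e_1]\le Cq(t)\,P(B,\ x<e_1).$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $q>0$, because $P(\rho>1)>0$. The Markov property at $T(s)$ gives $q(st)\ge q(s)q(t)$. By Fekete's lemma, $q(t)=t^{-\kappa'+o(1)}$ for some $\kappa'<\infty$. Also $q(t)\le\F(t)\le t^{-\kappa+o(1)}$, so $\kappa'\ge\kappa$. If $\kappa<\sigma<\kappa'$, then
$$E[\ee^{\sigma M}]\le\sum_{i\ge0}E[\ee^{\sigma V(e_1)}]^i\,E[\ee^{\sigma H}]<\infty .$$
As $M\ge\log\rho_1+M_1$, this forces $E[\rho^\sigma]\le1$, a contradiction. Hence $\kappa'=\kappa$ and $q(s)\ge cs^{-\gamma}$, which proves (a).

(b) Let $v=\log t$. The sites where $V\le0$ contribute at most $C$. For an integer $0\le k<v$, the expected number of visits to $(k,k+1]$ on $\{M\le v\}$ is at most $C$ times the probability of visiting this interval before $T(t)$. After such a visit, $V$ never goes higher with probability $p$. So this expected number is at most $CP(k<M\le v)$. Since $H_i$ is independent of $V(e_i)\le0$,
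$$P(k<M\le v)\le\sum_iP(k<V(e_i)+H_i\le v)\le C(v-k+1)\,q(\ee^k).$$
By (a), the expectation in (b) is therefore at most
$$C+Cq(t)\sum_{0\le k<v}\ee^k(v-k+1)\ee^{\gamma(v-k)}\le Ctq(t).$$

(c) Let $q_v$ be the probability that the potential started from $v\ge0$ exceeds $\log t$ before entering $(-\infty,0]$ at a positive time. It is nondecreasing in $v$. For $v\le\log t$, the Markov property at $T(\ee^v)$ gives $q(t)\ge q(\ee^v)q_v$, so $\ee^{-v}q_v\le Cq(t)$. We conclude by the Markov property at time $x$.
\end{proof}

Since $R\ge \ee^M$, part (b) gives the first of the following bounds, and dyadic summation gives the other two. For $t\ge1$ and $0<x\le1$,
\begin{equation}\label{e:F}
\begin{gathered}
\F(t)-\F(2t)\le Cq(t),\qquad \F(t)\le C\sum_{j\ge0}q(2^jt),\\
\F(xt)\le\F(t)+Cx^{-\gamma}q(t).
\end{gathered}
\end{equation}

\subsection{Good environments}

Conditions (B1) and (B2) are independent, and $P(e_1>r)$ decays faster than any power of $t$. Hence
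\begin{equation}\label{e:rate}
\begin{gathered}
P(0\text{ is an $\eps$-bottom})\sim p\,q(\eps t),\\
P(0\text{ and }k\text{ are $\eps$-bottoms})\le q(\eps t)^2\qquad(k\ge1).
\end{gathered}
\end{equation}
For the second bound, note that if both sites are bottoms, then the site $y$ in (B2) for $0$ is smaller than $k$.

Fix $A\ge1$ and let $N:=\lfloor An_t\rfloor=o(t)$. Let $b_1<\dots<b_J$ be the $\eps$-bottoms in $[0,N]$, with valleys $I_j$ and weights $Z_j$. By \eqref{e:rate}, $E[J]$ is bounded in $t$. Let $G$ be the event that
\begin{itemize}
\item $V(y)-V(x)\le-c_0(y-x)$ whenever $|x|\le t$ and $y\ge x+r/2$;
\item the $\eps$-bottoms in $[-5r,N+5r]$ are at distance more than $5r$ from each other, from $0$ and from $N$.
\end{itemize}

\begin{lemma}\label{l:good}
We have $P(G)\to1$. Moreover, $\Delta:=2\sum_{x\in[0,N]\setminus\bigcup_jI_j}R_x$ satisfies
$$E[\Delta;\,G]\le CA\,\eps t\,q(\eps t)/q(t).$$
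\end{lemma}

\begin{proof}
By \eqref{e:ld}, the first condition fails with probability smaller than any power of $t$. By \eqref{e:rate}, the second fails with probability $O(rq(t))$.

On $G$, let $x\in[0,N]$ satisfy $\ee^{M_x}>\eps t$. There is $y\in(x,x+r/2)$ with $V(y)-V(x)>\log(\eps t)$. Let $b$ be the last minimizer of $V$ on $[y-2r,y]$. The first condition gives $b>y-r/2$, so $b$ is an $\eps$-bottom and $|x-b|\le r$. Thus all sites contributing to $\Delta$ have $\ee^{M_x}\le\eps t$, and Lemma \ref{l:q}(b) applies.
\end{proof}

\subsection{The shape of a deep valley}

For $x<0$, let $R_x^-:=\sum_{x\le y<0}\ee^{V(y)-V(x)}$, so that $R_x=\ee^{-V(x)}R_0+R_x^-$.

\begin{lemma}\label{l:shape}
Let $P^*$ be $P$ conditioned on $0$ being an $\eps$-bottom.
\begin{itemize}
\item[(a)] For all $\eta>0$, $\lim_{K\to\infty}\limsup_{t\to\infty}P^*\big(\sum_{K<|x|\le r}R_x>\eta R_0\big)=0$.
\item[(b)] The following tend to $0$ in $P^*$-probability, the second for each fixed $x$:
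$$\frac1t\sum_{-r\le x<0}R_x^-,\qquad \frac{R_x}{R_0}-\ee^{-V(x)},\qquad \sum_{|x|\le r}\frac{R_x}{R_0}\sqrt{\delta(0,x)} .$$
\end{itemize}
\end{lemma}

\begin{proof}
Write $T=T(\eps t)$, and recall that $R_0>\eps t$. Under $P^*$, the law of $(\w_i)_{i\le0}$ has density at most $1/p$ with respect to its law under $P$, and the increments of $V$ after $T$ are unconditioned. Hence $\sum_{-r\le x<0}R_x^-$ and $\sum_{T\le x\le T+r}R_x$ have moments of order $\kappa/2$ at most $Cr$, and both are $o(t)$ in probability. Furthermore $\sum_{x<0}\ee^{-V(x)}<\infty$ $P$-a.s. For $x\ge0$ we have $R_x\le\ee^{-V(x)}R_0$, and Lemma \ref{l:q}(c) gives
$$E^*\Big[\sum_{K<x<T}\ee^{-V(x)}\Big]\le C\sum_{x>K}P(e_1>x).$$
This proves (a) and the first claim in (b).

Since $\delta\le1$, part (a) reduces the other claims to a fixed $x$. If $x<0$, they follow from $\ee^{-V(x)}\le1$ and $\delta(x,0)\le\sum_{x\le y\le0}\ee^{V(y)}/R_0$. If $x\ge0$, then $0\le\ee^{-V(x)}-R_x/R_0\le\ee^{-V(x)}\delta(0,x)$, so it suffices to show that $\ee^{-V(x)}\sqrt{\delta(0,x)}\to0$. On $\{T\le x\}$ we have $\ee^{-V(x)}\to0$ in probability, because the increments after $T$ are unconditioned. On $\{x<T\}$ we have $\ee^{-V(x)}\le1$. Let $B=\{\max_{[0,x]}V>\frac12\log t\}$. Outside $B$, $\delta(0,x)\le(x+1)/(\eps\sqrt t)$, while $E^*[\ee^{-V(x)};B,\,x<T]\le CP(B)\to0$.
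\end{proof}

As $E[J]$ is bounded, stationarity shows that Lemma \ref{l:shape} holds under $P$ for all the valleys $I_j$ simultaneously.

\subsection{The Poisson process of valleys}

We call a sequence $t\to\infty$ \emph{convergent} if, for every $\eps$, the measures
$$n_t\,P(0\text{ is an $\eps$-bottom with mark in }\cdot\,)$$
converge weakly to some $\Lambda_\eps$. Their masses are bounded, so every sequence tending to infinity has a convergent subsequence. The mass of $\Lambda_\eps$ is $p\,\bar q(\eps)$, where $\bar q(\eps):=\lim q(\eps t)/q(t)$. We have $\bar q(1)=1$ and $\bar q(\eps)\le C\eps^{-\gamma}$ for $\eps\le1$. As $\eps\downarrow0$, $\Lambda_\eps$ increases to a measure $\Lambda$. Let $\mu_\eps$ and $\mu$ be their $z$-marginals, which may charge $\infty$, and let
$$\Psi(\lambda):=\int_{(0,\infty]}(1-\ee^{-\lambda z})\,\mu(\mathrm dz),\qquad\lambda>0 .$$

\begin{lemma}\label{l:poi}
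Along a convergent sequence, the point process formed by the triples $(b_j/n_t,\ b_j\bmod2,\ \text{mark of }b_j)$ converges in law to a Poisson process with intensity $\1_{[0,A]}(s)\dd s\otimes\mathrm{Unif}\{0,1\}\otimes\Lambda_\eps$. Moreover,
\begin{equation}\label{e:mu}
\int z\,(\mu-\mu_\eps)(\mathrm dz)\le C\eps\,\bar q(\eps),\qquad c\,\bar q(\eps)\le\Psi(1/\eps)\le C\bar q(\eps),
\end{equation}
and for all $s,\lambda>0$,
\begin{equation}\label{e:sumR}
E\exp\Big(-\frac{2\lambda}t\sum_{0\le x<sn_t}R_x\Big)\longrightarrow\ee^{-s\Psi(\lambda)} .
\end{equation}
\end{lemma}

\begin{proof}
Truncate each series $R_x$ after $r$ terms, and set the coordinates of $\theta^b\w$ outside $[-r,r]$ equal to $1/2$. Outside an event of probability $o(1/n_t)$, this changes the marks by $o(1)$. The bottom property and the mark of $b$ then depend only on the environment in $[b-r,b+2r]$. Cut $[0,N]$ into blocks of length $r^2$ separated by gaps of length $4r$. By \eqref{e:rate}, the expected number of bottoms in the gaps and the expected number of pairs of bottoms in a common block both tend to $0$. The blocks are independent and the environment is stationary, so the Poisson limit theorem for rare independent events applies.

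In the same way, for $\eps'<\eps$, the $\eps'$-bottoms which are not $\eps$-bottoms converge to a Poisson process with mark intensity $\Lambda_{\eps'}-\Lambda_\eps$. With probability tending to one, their total weight is at most $\Delta$. Lemma \ref{l:good} with $A=1$ and Fatou's lemma give the first bound in \eqref{e:mu}. The second follows, since $\mu_\eps$ has mass $p\bar q(\eps)$ and is carried by $[2\eps,\infty]$. Finally, \eqref{e:sumR} follows from the Poisson limit and Lemma \ref{l:good} by letting $\eps\to0$.
\end{proof}

\section{A renewal and localization result}

In this section $t$ runs along a convergent sequence. Let $\tau(x)$ be the hitting time of $x$, let $\tau_j=\tau(b_j)$, and let $\sigma_j$ be the time of the last visit to $b_j$. We identify $x$ with the edge $\{x,x+1\}$. For $x\ge0$, let $\N_x$ be the total number of jumps from $x$ to $x+1$, so that the edge $x$ is crossed $2\N_x-1$ times. Put $\mathbf e_j^t:=\N_{b_j}/R_{b_j}$.

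\begin{lemma}\label{l:time}
Jointly with the point process of Lemma \ref{l:poi}, the $\mathbf e^t_j$ converge in law to i.i.d.\ standard exponential variables independent of that process. With error terms in $\p$-probability,
$$\sigma_j-\tau_j=Z_j(\mathbf e_j^t+o(1)),\qquad \tau_j=\sum_{i<j}Z_i(\mathbf e_i^t+o(1))+o(t)+\Delta_j,$$
where $0\le\Delta_j\le\Delta'$ and $E_\w[\Delta']\le\Delta$.
\end{lemma}

\begin{proof}
On $G$, \eqref{e:hit} gives $P_\w^y(X\text{ visits }y-r)\le C\ee^{-c_0r}$ for $0\le y\le t$. We may therefore assume that the walk never visits $y-r$ after $\tau(y)$, for any such $y$. It then stays in $I_j$ during $[\tau_j,\sigma_j]$, and it crosses no edge of $I_j$ after $\tau_{j+1}$.

By \eqref{e:hit}, $\N_x$ is geometric with mean $R_x$. The numbers of jumps from $b_j$ to $b_j+1$ before $\tau(b_j+r)$ are independent under $P_\w$, and they equal the $\N_{b_j}$ with probability tending to one. As $R_{b_j}>\eps t$, the first assertion follows.

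Let $0\le x\le y$. Starting from $y$, the walk makes on average $\ee^{V(y)-V(x)}$ jumps from $x$ to $x+1$ before it reaches $y+1$. Decomposing the path at its jumps from $y+1$ to $y$, we see that $E_\w[\N_x\mid\N_y]-\ee^{V(y)-V(x)}\N_y$ is a constant. Hence
$$\mathrm{Cov}_\w(\N_x,\N_y)=\ee^{V(y)-V(x)}R_y(R_y-1)=R_xR_y(1-\delta(x,y)).$$
Since $\mathrm{Var}_\w(\N_x)\le R_x^2$, we obtain
$$E_\w\big[(\N_x/R_x-\N_y/R_y)^2\big]\le2\delta(x,y).$$
By Lemma \ref{l:shape}(b), the total number of crossings of edges of $I_j$ is thus $Z_j(\mathbf e_j^t+o(1))$.

The quenched mean of the number of these crossings before $\tau_j$ is at most $2\sum_{b_j-r\le x\le y<b_j}\ee^{V(y)-V(x)}=o(t)$. For $x\ge b_j$, the mean number of jumps from $x$ to $x+1$ that are followed by no visit to $b_j$ is $R_x\delta(b_j,x)$, by \eqref{e:hit}. So the crossings from time $\sigma_j$ on number $o(Z_j)$, again by Lemma \ref{l:shape}(b). The total number of crossings of negative edges is a.s.\ finite. It remains to let $\Delta'$ be the number of crossings of edges in $[0,N]\setminus\bigcup_jI_j$.
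\end{proof}

\begin{lemma}\label{l:loc}
We have
$$\lim_{K\to\infty}\limsup_{t\to\infty}\ \sup_n\ \p\big(\exists j:\ \tau_j\le n<\sigma_j,\ |X_n-b_j|>K\big)=0.$$
\end{lemma}

\begin{proof}
Let $b=b_j$. The measure $\ee^{-V(x)}+\ee^{-V(x-1)}$ is reversible, and it gives mass $\ee^{-V(x)}$ to each orientation of the edge $x$. So, under $P_\w^b$, the probability of crossing this edge at any given step is at most $2\ee^{V(b)-V(x)}$. If $x<b$, this is at most $2R_x/R_b$. If $x\ge b$, the probability of visiting $b$ afterwards is at most $\Sigma_x/\Sigma_b$, and the product of the two bounds equals $2R_x/R_b$. By the strong Markov property at $\tau_j$, in both cases
$$P_\w\big(\tau_j\le n<\sigma_j,\ \{X_n,X_{n+1}\}=\{x,x+1\}\big)\le2R_x/R_b .$$
With probability tending to one, the walk stays in $I_j$ during $[\tau_j,\sigma_j]$. We conclude by Lemma \ref{l:shape}(a).
\end{proof}

Let $\Pi$ be a Poisson process with intensity $\mathrm ds\otimes\mathrm{Unif}\{0,1\}\otimes\Lambda$, $s\ge 0$, and give each point an independent standard exponential variable $\mathbf e$. We regard it as the increasing union of processes $\Pi_\eps$ with mark intensities $\Lambda_\eps$. Let $Y(s)$ be the sum of $z\mathbf e$ over the points with position at most $s$, and define $Y_\eps$ likewise from $\Pi_\eps$. By \eqref{e:mu}, $Y$ is a nonzero subordinator without drift, possibly jumping to $\infty$. Its Laplace exponent is
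\begin{equation}\label{e:PsiY}
\Psi_Y(\lambda)=\int_0^\infty\Psi(\lambda x)\,\ee^{-x}\dd x .
\end{equation}
Let $L(u):=\inf\{s:Y(s)>u\}$. For each $u>0$, almost surely,
\begin{equation}\label{e:jump}
Y(L(u)-)<u<Y(L(u)).
\end{equation}
For infinite L\'evy measure, this is Kesten's theorem on driftless subordinators \cite[Theorem III.4]{Be}. Otherwise it is clear, because the jump law has no finite atom.

Given $A$ and $\eps$, let $s_1<s_2<\cdots$ be the positions of the points of $\Pi_\eps$ in $[0,A]$. By Skorokhod's representation theorem, we may realize a copy of $(\w,X)$ for each $t$ on the same space as $\Pi$, so that the convergences in law of Lemmas \ref{l:poi} and \ref{l:time} hold almost surely.

\begin{proposition}\label{p:main}
Let $0<u<v$ and $\eta>0$. There are $A,\eps,K$ such that, for $w\in\{u,v\}$ and all integers $k_t\sim wt$,
\begin{equation}\label{e:couple}
\liminf\p\big(\exists j:\ L(w)=s_j,\ |X_{k_t}-b_j|\le K\big)\ge1-\eta .
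\end{equation}
Consequently, if $k_t\sim ut$ and $l_t\sim vt$, then $(X_{l_t}-X_{k_t})/n_t$ converges in law to $L(v)-L(u)$. If moreover $a_t\to\infty$ and $a_t=o(n_t)$, then
$$\p(|X_{l_t}-X_{k_t}|\le a_t)\to\p(L(u)=L(v)).$$
\end{proposition}

\begin{proof}
By \eqref{e:jump}, we can choose $A$ and $\zeta>0$ such that, with probability at least $1-\eta/4$, we have $L(v)<A$ and
$$Y(L(w)-)+2\zeta<w<Y(L(w))-2\zeta,\qquad w\in\{u,v\}.$$
By \eqref{e:mu} and Lemma \ref{l:good}, we can then choose $\eps$ such that, with probability at least $1-\eta/2$ for large $t$, the jumps of $Y$ in $[0,A]$ not coming from $\Pi_\eps$ sum to less than $\zeta$, and $\Delta'<\zeta t$. On these events $L(w)=s_j$ for some $j$. Lemma \ref{l:time} gives $\tau_j/t\le Y_\eps(s_j-)+\zeta+o(1)$, and shows that $\sigma_j/t$ is bounded below by a quantity tending to $Y_\eps(s_j)>w+\zeta$. Thus $\tau_j<k_t<\sigma_j$ with probability at least $1-3\eta/4-o(1)$, and Lemma \ref{l:loc} yields \eqref{e:couple}.

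On the events in \eqref{e:couple}, $|X_{l_t}-X_{k_t}|\le2K$ if $L(u)=L(v)$, and in all cases $(X_{l_t}-X_{k_t})/n_t\to L(v)-L(u)$. The remaining claims follow by letting $\eta\to0$.
\end{proof}

Since $q\le\F$, Lemma \ref{l:q}(a) shows that every window satisfies $a(ut)=o(n_t)$, locally uniformly in $u>0$.

\section{The Laplace exponent of the traps}\label{s:lap}

For $\lambda\ge0$, define
$$\varphi(\lambda):=E[1-\ee^{-\lambda R}],\qquad U(\lambda):=\sum_{n\ge0}E\big[1-\exp(-\lambda\ee^{V(n)})\big],$$
and introduce the operator
$$\K f(\lambda):=E\big[f(\lambda R)-f(\lambda(R-1))\big].$$
The functions $\varphi$ and $U$ are finite, concave, nondecreasing, and vanish at $0$. For any such $f$, the variable inside the last expectation lies in $[0,f(\lambda)]$. Hence $\K$ commutes with pointwise limits of such functions. Since $R_n$ is independent of $V(n)$,
\begin{equation}\label{e:KU}
\K U(\lambda)=\sum_{n\ge0}E[\ee^{-\lambda\Sigma_{n+1}}-\ee^{-\lambda\Sigma_n}]=\varphi(\lambda).
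\end{equation}
A second application of $\K$ gives the exponent $\Psi$.

\begin{proposition}\label{p:lap}
If $n_t\F(t)$ is bounded along a convergent sequence, then $\Psi(\lambda)=\lim n_t\,\K\varphi(2\lambda/t)$ for all $\lambda>0$.
\end{proposition}

\begin{proof}
Here the constants may depend on $\lambda$ and on the sequence. Put $\nu=2\lambda/t$ and
$$g_t(w):=n_t\,E[(1-\ee^{-\nu R})\,\ee^{-\nu Rw}],\qquad w\ge0 .$$
By \eqref{e:F}, $g_t(0)=n_t\int_0^\infty2\lambda\ee^{-2\lambda x}\F(xt)\dd x\le C$. So $0\le g_t\le C$ and $|g_t'(w)|\le C/w$.

Let $W_j:=\sum_{-j\le x<0}\ee^{-V(x)}$ and $D_j:=\sum_{-j\le x<0}R_x^-$. The $W_j$ increase to a variable $W$ distributed as $R-1$, so that $E[g_t(W)]=n_t\K\varphi(\nu)$. Moreover $\eta_j:=\sup_tE|g_t(W_j)-g_t(W)|\to0$ as $j\to\infty$.

Let $\phi_j:=E\exp(-\nu\sum_{-j\le x<0}R_x)$. The sum in the exponent equals $R_0W_j+D_j$, and $R_0$ is independent of $(W_j,D_j)$. By stationarity, $\phi_{j+1}$ is obtained by adding $R_0$ to this sum. Hence
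$$n_t(\phi_j-\phi_{j+1})=E[g_t(W_j)\,\ee^{-\nu D_j}].$$
In particular $E[1-\ee^{-\nu D_j}]\le1-\phi_j\le Cj/n_t$, and therefore
$$|n_t(\phi_j-\phi_{j+1})-n_t\K\varphi(\nu)|\le\eta_j+Cj/n_t .$$
Averaging over $j<sn_t$ and using \eqref{e:sumR}, we get
$$\limsup\big|s^{-1}(1-\ee^{-s\Psi(\lambda)})-n_t\K\varphi(\nu)\big|\le Cs.$$
It remains to let $s\to0$.
\end{proof}

\section{Proof of Theorem \ref{t:1}}

\subsection{Regular sets}\label{s:reg}
Along a regular set, the first bound in \eqref{e:F} gives $1\le n_t\F(t)\le C$ for large $t$. Take a convergent sequence in this set with $n_t\F(t)\to c_1$. By dominated convergence and \eqref{e:F}, $n_t\varphi(\lambda/t)\to c_1\Gamma(1-\kappa)\lambda^\kappa$. Proposition \ref{p:lap} then gives
$$\Psi(\lambda)=c_1\Gamma(1-\kappa)\,E[R^\kappa-(R-1)^\kappa]\,(2\lambda)^\kappa .$$
So $Y$ is $\kappa$-stable. For such a subordinator, $Y(L(h)-)/h$ has the Beta$(\kappa,1-\kappa)$ law \cite[Chapter III]{Be}, whence $\p(L(1)=L(h))=\Asl(h)$. Proposition \ref{p:main} gives $\mathcal C(t,h)\to\Asl(h)$. Every sequence in the set has a subsequence of this kind, so the convergence holds along the whole set.

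If $\liminf a(t)\F(t)>0$, then $a(t)\ge c'n_t$ for some $c'>0$. Along the same subsequences, $\liminf\mathcal C(t,h)\ge\p(L(h)-L(1)<c')>\Asl(h)$.

By Lemma \ref{l:q}(a), (iii) means that $[1,\infty)$ is regular. Thus (iii) implies (ii), which obviously implies (i).

\subsection{Necessity of regular variation}
Assume (i).

\emph{Step 1: $\Psi$ is a power.} Consider any convergent sequence, and let $D(u):=Y(L(u))$. By Proposition \ref{p:main}, $\p(D(u)>uh)=\p(L(u)=L(uh))=\lim_{t\to\infty}\mathcal C(t,h)$ for all $u>0$ and $h>1$. So $D(u)/u$ is distributed as a variable $D\in(1,\infty]$ whose law depends neither on $u$ nor on the sequence. As in the Dynkin--Lamperti theorem, we take a double Laplace transform. For distinct $\lambda,\nu>0$, the compensation formula for the jumps of $Y$ gives
$$\E\Big[\frac1{\lambda+\nu(D-1)}\Big]=\int_0^\infty\ee^{-\lambda u}\,\E[\ee^{-\nu(D(u)-u)}]\dd u=\frac{\Psi_Y(\lambda)-\Psi_Y(\nu)}{(\lambda-\nu)\Psi_Y(\lambda)} .$$
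Thus $\Psi_Y(\nu)/\Psi_Y(\lambda)$ is a continuous function of $\nu/\lambda$, determined by the law of $D$. It is multiplicative, hence equal to $(\nu/\lambda)^\alpha$ for some $\alpha\ge0$ independent of the sequence. By \eqref{e:PsiY} and uniqueness of Laplace transforms, $\Psi(\lambda)=\Psi(1)\lambda^\alpha$.

\emph{Step 2: comparison of the tails.} Since \eqref{e:mu} holds along every convergent sequence, we have for every $\eps$
$$c\,\eps^{-\alpha}\le\liminf_{t\to\infty}\frac{q(\eps t)}{q(t)}\le\limsup_{t\to\infty}\frac{q(\eps t)}{q(t)}\le C\eps^{-\alpha}.$$
Iterating these bounds for a fixed $\eps>1$, and using $q(t)=t^{-\kappa+o(1)}$, gives $c\le\eps^{\alpha-\kappa}\le C$. Hence $\alpha=\kappa$. In particular $q(\eps t)\le q(t)/2$ for some $\eps$ and all large $t$, so $\F\le Cq$ by \eqref{e:F}.

Proposition \ref{p:lap} now applies to every convergent sequence. It shows that $\psi:=\K\varphi$ is regularly varying at $0$ with index $\kappa$, and that $\psi(1/t)$, $q(t)$ and $\F(t)$ are of the same order. For $k\ge0$, the expected number of visits of $V$ to $(k,k+1]$ is at most $CP(M>k)\le C\F(\ee^k)$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, for $\lambda\le1$,
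\begin{equation}\label{e:U}
U(\lambda)\le C\lambda+C\sum_{k\ge0}\min(\lambda\ee^k,1)\,\psi(\ee^{-k})\le C\psi(\lambda).
\end{equation}

\emph{Step 3: deconvolution.} By \eqref{e:U}, concavity and $\varphi=\K U\le U$, every sequence $t\to\infty$ has a subsequence along which $U(\cdot/t)/\psi(1/t)$ and $\varphi(\cdot/t)/\psi(1/t)$ converge pointwise. The limits $U_\infty$ and $\varphi_\infty$ are concave, nondecreasing and at most $C\lambda^\kappa$, and
$$\K U_\infty=\varphi_\infty,\qquad \K\varphi_\infty(\lambda)=\lambda^\kappa .$$
We claim that $\varphi_\infty(\lambda)=\lambda^\kappa/m(0)$, where
$$m(y):=E[R^{\kappa+iy}-(R-1)^{\kappa+iy}] .$$

Pass to the variable $x=\log\lambda$ by writing $\tilde f(x)=\ee^{-\kappa x}f(\ee^x)$. Since $0\le\lambda f'(\lambda)\le f(\lambda)$ for our concave functions, $\tilde U_\infty$ and $\tilde\varphi_\infty$ are bounded and Lipschitz. In this variable $\K$ becomes
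$$\tilde\K g(x)=\int_{\mathbb R}(\kappa g+g')(x+y)\,k(y)\dd y,\qquad k(y):=\ee^{\kappa y}P(R-1\le\ee^y<R).$$
For $0<s\le1$ we have $\int\ee^{(s-\kappa)y}k(y)\dd y=E[R^s-(R-1)^s]/s\le1/s$, so $k$ has exponential moments on both sides. Therefore $\tilde\K$ is the Fourier multiplier with symbol $m$, and $m$ is real-analytic. As $m(0)>0$, its real zeros are isolated.

The bounded function $g:=\tilde U_\infty-m(0)^{-2}$ satisfies $\tilde\K^2g=0$. So its distributional Fourier transform is supported on the zeros of $m$. Fix $y_0\in\mathbb R$. Take a Schwartz function $\chi$ whose Fourier transform equals $1$ near $y_0$ and has a compact support containing no zero of $m$, except possibly $y_0$. Then $g*\chi$ has its spectrum in $\{y_0\}$, so it is a polynomial times $\ee^{iy_0x}$. Being bounded, it equals $\beta\ee^{iy_0x}$ for a constant $\beta$, and $\beta\,m(y_0)^2=0$. It follows that
$$(\tilde\K g)*\chi=\beta\,m(y_0)\,\ee^{iy_0x}=0.$$
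The Fourier transform of $\tilde\K g$ thus vanishes near every point. So $\tilde\K g=0$, which is the claim.

We have shown that $\varphi\sim\psi/m(0)$ at $0$, so $\varphi$ is regularly varying with index $\kappa\in(0,1)$. By Karamata's Tauberian theorem \cite[Corollary 8.1.7]{BGT}, $\F$ is regularly varying with index $-\kappa$. \qed

\section{Proof of Theorem \ref{t:2}}

Write $\xi=\log\rho$.

\subsection{Part (i)}
We use a convexity argument of Choquet--Deny type. Let $f(x):=\kappa x+\log\F(\ee^x)$ and $D(x,y):=f(x-y)-f(x)$. The inequality $R\ge\rho_1R_1$ gives $\tilde E[\ee^{D(x,\xi)}]\le1$. By Lemma \ref{l:q}(a), $f(x)=o(x)$ as $x\to\infty$. Hence $\int_0^nD(x,y)\dd x=o(n)$, locally uniformly in $y$. For every $B>0$ it follows that
$$\limsup_{n\to\infty}\frac1n\int_0^n\tilde E\big[\ee^{D(x,\xi)}-1-D(x,\xi);\ |\xi|\le B\big]\dd x\le\tilde P(|\xi|>B).$$
The left side is nonnegative and nondecreasing in $B$, so it vanishes for all $B$. Therefore $\tilde E[d_n(\xi)]\to0$, where
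$$d_n(y):=\frac1n\int_0^n\min(|D(x,y)|,1)\dd x .$$

Clearly $d_n(y\pm y')\le d_n(y)+d_n(y')+O(1/n)$. Since $\F$ is monotone, $D(x,y)+\kappa y$ has a constant sign for fixed $y$, which gives $d_n(y)\le2\kappa|y|+o(1)$. Both estimates are locally uniform. So $\{y:d_n(y)\to0\}$ is a closed subgroup of $\mathbb R$. It contains every point $y_0$ of the support of $\xi$, as one sees by averaging $d_n(y_0)\le d_n(y)+2\kappa|y-y_0|+o(1)$ over $y$ close to $y_0$. As $\xi$ is non-lattice, this subgroup is $\mathbb R$.

Let $(y_j)$ enumerate the rationals. The bounded nonnegative function $\sum_j2^{-j}\min(|D(x,y_j)|,1)$ has Ces\`aro limit $0$, so it tends to $0$ along a set of density one. By the monotonicity of $\F$, the image of this set under the exponential is regular. \qed

\subsection{Part (ii)}
Let $m_k=2^{k!}$, and $w_k=m_{k-1}^2/m_k=m_{k-1}^{2-k}$ for $k\ge3$, so that $\sum w_k<1$. Let $\tilde\nu$ give mass $w_k$ to $m_k$, $k\ge3$, and spread the remaining mass uniformly on $[-\ell,0]$. By continuity, we can choose $\ell>0$ such that $\ee^{-\kappa x}\tilde\nu(\mathrm dx)$ is a probability measure, and we take it as the law of $\xi$. It is non-lattice, $E[\rho^\kappa]=1$, and for $0<\beta<1$,
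$$E[\rho^\kappa(\log^+\rho)^\beta]=\sum_{k\ge3}m_{k-1}^{2-k(1-\beta)}<\infty .$$

Let $B_k$ be the event that $V$ makes a step of size at least $m_k$ before $e_1$. Then $P(B_k)\ge w_k\ee^{-\kappa m_k}$, and $H\ge m_k$ on $B_k$. With $s=\kappa+w_k/m_{k-1}\le2$, we have $E[\rho^s;\,\xi<m_k]\le(1-w_k)\ee^{w_k}\le1$. The maximal inequality for supermartingales gives
$$P(H>m_k-2k,\ B_k^c)\le\ee^{-s(m_k-2k)}\le\ee^{-\kappa m_k}\,\ee^{4k-m_{k-1}}=o(P(B_k)).$$
So, for $t_k=\ee^{m_k-k}$, we have $q(\eps t_k)\sim P(B_k)$ for every $\eps$. Along a convergent subsequence of $(t_k)$, all the $\mu_\eps$ have mass $p$, hence they all equal $\mu$. Since $\mu_\eps$ is carried by $[2\eps,\infty]$, we get $\mu=p\,\delta_\infty$. Thus $L$ is constant, and $\mathcal C(t,h)\to1$ along this subsequence by Proposition \ref{p:main}. \qed

\subsection{Part (iii)}
Now $0<\tilde E[\xi]<\infty$, so the overshoots of $V$ are tight under $\tilde P$, and $\tilde P(e_1=\infty)>0$. From $q(t)=\tilde E[\ee^{-\kappa V(T(t))};\,T(t)<e_1]$ we get $ct^{-\kappa}\le q(t)\le t^{-\kappa}$. Hence $\F\le Cq$ by \eqref{e:F}. The Green function $\sum_n\tilde P(V(n)=kd)$ is bounded, and tends to $d/\tilde E[\xi]$ as $k\to\infty$ by the renewal theorem. Along $t=\ee^{jd}$, dominated convergence therefore gives
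$$t^\kappa U(\lambda/t)\to U_*(\lambda):=\frac d{\tilde E[\xi]}\sum_{k\in\Z}\ee^{-\kappa kd}\big(1-\exp(-\lambda\ee^{kd})\big).$$
By \eqref{e:KU} and Proposition \ref{p:lap}, for every convergent subsequence of $(\ee^{jd})$, $\Psi(\lambda)$ is a constant multiple of $\K^2U_*(2\lambda)$. The constant affects only the speed of $Y$, so $\Phi(u,h):=\p(L(u)=L(uh))$ does not depend on the subsequence. It is continuous in $u$ by \eqref{e:jump}, and invariant under $u\mapsto\ee^du$ because $\Psi(\ee^d\lambda)=\ee^{\kappa d}\Psi(\lambda)$. Write an arbitrary time as $u\ee^{jd}$ with $u\in[1,\ee^d]$, and extract subsequences along which $u$ converges. Proposition \ref{p:main} then gives $\mathcal C(t,h)-\Phi(t,h)\to0$.

Now let $\rho\le\ee^d$, so that $p_1:=P(\rho=\ee^d)>0$. Suppose that $\Phi(\cdot,h)$ is constant for every $h$. By Theorem \ref{t:1}, $\varphi$ is regularly varying. As $t^\kappa\varphi(1/t)\to\K U_*(1)>0$ along $t=\ee^{jd}$, we have $\varphi(\lambda)\sim c_2\lambda^\kappa$ at $0$ for some $c_2>0$. The Laplace transform $\mathcal L=1-\varphi$ of $R$ solves
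\begin{equation}\label{e:fe}
\ee^\lambda f(\lambda)=E[f(\rho\lambda)].
\end{equation}
For $\sigma\in\{0,\kappa\}$, another solution is $f_\sigma(\lambda)=\lambda^\sigma\sum_{n\ge0}a_n\lambda^n$, where
$$a_0=1,\qquad (E[\rho^{n+\sigma}]-1)\,a_n=\sum_{j=1}^n\frac{a_{n-j}}{j!}\quad(n\ge1).$$
The factor on the left is positive and tends to infinity, so $(a_n\varrho^n)$ is bounded for every $\varrho>0$. The power series is thus entire.

The function $g(\lambda):=\lambda^{-\kappa}(\mathcal L-f_0+c_2f_\kappa)(\lambda)$ tends to $0$ as $\lambda\downarrow0$, and satisfies $g(\lambda)=\ee^{-\lambda}\tilde E[g(\rho\lambda)]$. Under $\tilde P$, the potential reaches the level $nd$ without overshoot, at a finite time $\varsigma_n$. By optional stopping,
$$g(\lambda\ee^{-nd})=g(\lambda)\ \tilde E\exp\Big(-\lambda\sum_{k<\varsigma_n}\ee^{V(k)-nd}\Big).$$
The sum has bounded mean, because the Green function is bounded. So the expectation is bounded below, and letting $n\to\infty$ gives $g(\lambda)=0$.

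Therefore $\mathcal L=f_0-c_2f_\kappa$ extends analytically to $|\arg\lambda|<\pi$, is bounded near $0$, and satisfies \eqref{e:fe} in this domain. For $\Re\lambda\le0$, equation \eqref{e:fe} gives $p_1|\mathcal L(\ee^d\lambda)|\le2\sup_{0<s\le1}|\mathcal L(s\lambda)|$, so $\mathcal L$ grows at most polynomially there. For $\Re\lambda\ge0$, we have $|\mathcal L(\lambda)|\le\ee^{-\Re\lambda}$ because $R\ge1$. Hence, for $n$ large, $\mathcal H(z):=\mathcal L(z^{3/2})(1+z)^{-n}$ is bounded and analytic in $\Re z>0$, and $|\mathcal H(x)|\le\exp(-x^{3/2})$ for $x>0$. Apply the Phragm\'en--Lindel\"of principle to $\ee^{bz}\mathcal H(z)$, first in the two quadrants and then in the half-plane. This yields $|\ee^{bz}\mathcal H(z)|\le\sup|\mathcal H|$ for every $b>0$. So $\mathcal H=0$, which contradicts $\mathcal L>0$ on $(0,\infty)$. \qed

\section{Proof of Theorem \ref{t:3}}

As in Section \ref{s:reg}, it suffices to work along a convergent sequence in the regular set, with $n_t\F(t)\to c_1$.

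\subsection{The law of the marks}
Let $\mathcal B_k$ be the event that $V\ge0$ on $[-k,0]$ and $V>0$ on $[1,k]$, and let $\mathcal B=\bigcap_k\mathcal B_k$. Fix $y>0$. Since $R=\sum_{0\le x<k}\ee^{V(x)}+\ee^{V(k)}R_k$, regularity gives
$$n_t\,P(R>yt\mid\w_{-k},\dots,\w_k)\to c_1y^{-\kappa}\ee^{\kappa V(k)} .$$
The expectations converge as well, because $E[\ee^{\kappa V(k)}]=1$. By Scheff\'e's lemma, for bounded $f$ depending on $\w_{-k},\dots,\w_k$,
\begin{equation}\label{e:sch}
n_t\,E[f;\ \mathcal B_k,\ R>yt]\to c_1y^{-\kappa}E_Q[f;\,\mathcal B_k].
\end{equation}

We compare $\mathcal B_k$ with the event that $0$ is an $\eps$-bottom, for $\eps\le1$. If $0$ is a bottom and $\mathcal B_k$ fails, then $V$ falls by more than $\log(\eps t)$ within $k$ steps after $T(\eps t)$. This has probability $o(q(t))$. Conversely, suppose that $\mathcal B_k$ holds, $R>yt$, and $0$ is not a bottom. Since $R\le\sum_{0\le x<e_1}\ee^{V(x)}+R_{e_1}$, one of the following occurs:
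\begin{itemize}
\item $R>yt$, and $V(x)<0$ for some $x<-k$;
\item $e_1>r$;
\item $e_1>k$ and $R_{e_1}>yt/2$;
\item $\ee^H\le\eps t$ and $\sum_{0\le x<e_1}\ee^{V(x)}>yt/2$.
\end{itemize}
By independence, the first and third events have probability at most $\eta_k\F(yt/2)$, where $\eta_k\to0$. The second has probability $o(q(t))$. Intersecting with the independent event $\{M_{e_1}=0\}$ and using Markov's inequality, we bound the probability of the fourth by
$$\frac{2}{pyt}\,E[R;\,\ee^M\le\eps t]\le Cy^{-1}\eps^{1-\gamma}q(t).$$
Letting $t\to\infty$, then $k\to\infty$ and $\eps\to0$, we deduce from \eqref{e:sch} that the $(\w,y)$-marginal of $\Lambda$ is
$$c_1\1_{\mathcal B}(\w)\,Q(\mathrm d\w)\otimes\kappa y^{-\kappa-1}\dd y .$$
By Lemma \ref{l:shape}, $z=2yS(\w)$ holds $\Lambda$-a.e. So the $(\w,z)$-marginal is a constant times $S^\kappa\1_{\mathcal B}\,Q(\mathrm d\w)\otimes z^{-\kappa-1}\dd z$. The first factor is a finite measure, because $\mu([1,\infty])<\infty$; let $Q^*$ be its normalization. The product form shows that the environment and the parity attached to the point of $\Pi$ at $L(1)$ have law $Q^*\otimes\mathrm{Unif}\{0,1\}$ and are independent of $Y$.

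\subsection{Local equilibrium}
Fix $\eta>0$, and take $A,\eps,K$ from Proposition \ref{p:main} with $u=1$, $v=h$. Let $k=\lfloor t\rfloor$, $l=\lfloor th\rfloor$, and $\mathcal E_j(n):=\{|X_n-b_j|\le K\}$. Define
$$\pi_j(x):=(R_{b_j+x}+R_{b_j+x-1})/Z_j\quad\text{for }|x|<r,$$
and $\pi_j(x):=0$ otherwise. By Lemma \ref{l:shape}, $\pi_j$ converges in $\ell^1$, in probability, to the invariant probability $\pi$ of the limiting environment at $s_j$. In that environment the chain is positive recurrent with period $2$. Its $m$-step transition probabilities are continuous functions of the environment. Hence, for each fixed $x$,
\begin{equation}\label{e:mix}
\sum_{y\equiv x+m\bmod2}\big|P_\w^{b_j+x}(X_m=b_j+y)-2\pi_j(y)\big|\longrightarrow0
\end{equation}
in probability, as $t\to\infty$ and then $m\to\infty$. Below, $\approx$ denotes equality up to an error whose $\ell^1$-norm in the space variables vanishes in the same sense.

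The Markov property at time $k-m$ and \eqref{e:mix} give
\begin{equation}\label{e:one}
P_\w(\mathcal E_j(k-m),\ X_k=b_j+x)\approx P_\w(\mathcal E_j(k-m))\;2\pi_j(x)\1_{\{x\equiv k-b_j\}} .
\end{equation}
By \eqref{e:mix}, walks started at $b_j+x$ and $b_j+x'$, with $x\equiv x'$ fixed, have close laws in total variation at time $m$, hence at all later times. So $P_\w^{b_j+x}(\mathcal E_j(l-m-k))$ asymptotically depends on $x$ only through its parity. Put $\mathcal F_j:=\mathcal E_j(k-m)\cap\mathcal E_j(l-m)$. Applying the Markov property at times $k$ and $l-m$, we obtain
\begin{equation}\label{e:two}
\begin{aligned}
&P_\w(\mathcal F_j,\ X_k=b_j+x,\ X_l=b_j+y)\\
&\qquad\approx P_\w(\mathcal F_j)\;4\pi_j(x)\pi_j(y)\,\1_{\{x\equiv k-b_j,\ y\equiv l-b_j\}},
\end{aligned}
\end{equation}
where the prefactor is identified by summing over $x$ and $y$.

Now apply \eqref{e:couple} at the four times $k-m$, $k$, $l-m$, $l$. Outside an event of probability at most $4\eta+o(1)$, the following hold: $\mathcal E_j(k-m)$ occurs exactly when $L(1)=s_j$; $\mathcal F_j$ occurs exactly when $L(1)=L(h)=s_j$; and $X_l-X_k=z$ forces $L(1)=L(h)$. Sum \eqref{e:one} and \eqref{e:two} over $j$ and take expectations. Let $t\to\infty$, then $m\to\infty$ and $\eta\to0$. Using the independence established above, we get, for $f$ bounded and continuous and for $z\equiv l-k \bmod 2$,
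\begin{align*}
\E[f(\theta^{X_t}\w)]&\to E_{Q^*}\Big[\sum_x\pi_\w(x)f(\theta^x\w)\Big],\\
\p(X_{th}-X_t=z)&\to2\,\Asl(h)\,E_{Q^*}\Big[\sum_x\pi_\w(x)\pi_\w(x+z)\Big].
\end{align*}
For the other parity of $z$, the probability is zero.

It remains to identify these limits. The image of $Q$ under $\theta$ is $\rho_0^\kappa Q$, and $S(\theta\w)=\rho_1S(\w)$. So the $\sigma$-finite measure $S^\kappa Q$ is shift invariant. Moreover $\sum_x\1_{\mathcal B}(\theta^x\w)=1$ $Q$-a.s., since $V$ has a unique last global minimizer. As $\pi_\w(x)=\pi_{\theta^x\w}(0)$, for every bounded measurable $f$ we have
$$E_Q\Big[S^\kappa\1_{\mathcal B}\sum_x\pi_\w(x)f(\theta^x\w)\Big]=E_Q[S^\kappa\pi_\w(0)f]=\tfrac12E_Q[(1+\rho_0)S^{\kappa-1}f].$$
After normalization, the first limit is $E_\Q[f]$. The choice $f(\w)=\pi_\w(z)$ identifies the second. \qed

\end{document}
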